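\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Transposed Cauchy transforms]{Product domains, transposed Cauchy transforms,\\ and weak solutions of $\dbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that the Chen--McNeal operator solves $\dbar u=f$ on a product of planar domains. The Cauchy transforms are moved onto a test function, after which the equation reduces to the definition of a weak derivative. Neither the data nor the domain is approximated, and the factors may be arbitrary bounded open sets. The accompanying $L^p$ theorems are also proved, for higher dimensional factors without a commutativity assumption.
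\end{abstract}

\maketitle

\section*{Introduction}

Let $D\subset\C$ be a bounded open set and $f\in L^1(D)$. The function
\begin{equation}\label{I:cauchy}
v(z)=-\frac1\pi\int_D\frac{f(\zeta)}{\zeta-z}\,dA(\zeta)
\end{equation}
is a weak solution of $\partial v/\partial\bar z=f$. The classical verification never differentiates $v$. One pairs $v$ with $\partial\varphi/\partial\bar z$, changes the order of integration, and applies the Cauchy--Pompeiu formula to the test function $\varphi$; see \cite[Chapter I]{Vekua}. The shape of $D$ plays no role.

Chen and McNeal \cite{CM} extended \eqref{I:cauchy} to products of planar domains. This note shows that their formula can be verified in the same way.

Let $D=D_1\times\dots\times D_n$, where each $D_j\subset\C$ is bounded and open, and write $\dbar_j=\partial/\partial\bar z_j$. For a $(0,1)$-form $f=\sum f_j\,d\bar z_j$ and a nonempty $I=\{i_1<\dots<i_l\}\subset\{1,\dots,n\}$, put
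\[
f_I=\dbar_{i_2}\cdots\dbar_{i_l}f_{i_1},
\]
with derivatives in the sense of distributions. Let $\cb$ be the space of weakly $\dbar$-closed $f$ such that every $f_I$ is in $L^1(D)$. With $\bm C^I$ the solid Cauchy transform in the variables indexed by $I$, see \eqref{E:CI}, the operator of \cite{CM} is
\begin{equation}\label{I:T}
Tf=-\sum_{\emptyset\neq I\subset\{1,\dots,n\}}\bm C^I(f_I).
\end{equation}

\begin{theorem}\label{T:intro}
For every $f\in\cb$, the function $Tf$ is integrable on $D$ and is a weak solution of $\dbar u=f$.
\end{theorem}

For factors with piecewise $C^1$ boundary this is the main theorem of \cite{CM}, Theorem 0.3 there. The proof below occupies Section \ref{S:basic}. Besides routine integration theory it uses one fact: $1/(\pi z)$ is a fundamental solution of $\partial/\partial\bar z$. That fact is proved in the Appendix.

The two $L^p$ theorems in the introduction of \cite{CM} also have short proofs. The first, proved in Section \ref{S:Lp}, is a case of Young's inequality.

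\begin{theorem}\label{T:LpIntro}
Let $1\le p\le\infty$ and $d=\max_j\operatorname{diam}D_j$. For $f\in\cb$,
\[
\|Tf\|_{L^p(D)}\le\sum_{I\ne\emptyset}(2d)^{|I|}\|f_I\|_{L^p(D)}.
\]
\end{theorem}

The second concerns bounded open factors $D_j\subset\C^{n_j}$ and a fixed $p\in[1,\infty]$. The hypothesis is
\begin{itemize}
\item[(S)] For each $j$ there is a bounded linear $T_j:L^p_{(0,1)}(D_j)\to L^p(D_j)$ such that $\dbar(T_jg)=g$ whenever $\dbar g=0$.
\end{itemize}
Let $\sB^p$ consist of the $\dbar$-closed $f$ with $f_A\in L^p(D)$ for every \emph{admissible} $A$, meaning every nonempty set of coordinates containing at most one from each factor.

\begin{theorem}\label{T:highIntro}
Under (S), there is a linear operator $T$ on $\sB^p$ with $\dbar(Tf)=f$ and
\[
\|Tf\|_{L^p(D)}\le C\sum_{A\ \mathrm{admissible}}\|f_A\|_{L^p(D)},
\]
where $C$ does not depend on $f$.
\end{theorem}

This is \cite[Theorem 0.5]{CM} without the assumption that $T_j$ commutes with barred derivatives on the other factors. It is proved in Section \ref{S:high}. Theorem \ref{T:intro} does not depend on Sections \ref{S:Lp} and \ref{S:high}.

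The operator \eqref{I:T} appeared for $n=2$ in \cite{CMHartogs}. The proof of Theorem \ref{T:intro} in \cite{CM} starts from a representation of the boundary multi-Cauchy transform, which settles the case where a solution in $C^n(\overline D)$ is already known. To reach $\cb$, the domain is exhausted, $f$ is mollified, auxiliary solutions are obtained from H\"ormander's $L^2$ theorem and interior regularity, and two limits are taken. A second route is indicated in \cite[\S3]{CM}. There one shows, using test functions and Fubini's theorem, that integral operators on one factor commute with derivatives on the others. One then solves recursively on the factors and identifies the outcome with \eqref{I:T}.

The closest earlier argument is that of Fassina and Pan \cite{FP}, who also obtained \eqref{I:T}. For $C^{n-1,\alpha}$ data and $C^{1,\alpha}$ boundaries they differentiate the sum term by term, relying on the H\"older theory of the Cauchy transform, and the terms cancel in pairs. The grouping of terms used below is theirs. To extend their computation to $\cb$, one must add either the approximation procedure or the commutation statement just described. The simplification here comes from transposing the whole sum first. Every calculation then concerns a smooth function, and no regularity theory, commutation lemma for the data, induction, or auxiliary solution is needed.

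Solution formulas on products go back to Nijenhuis and Woolf \cite{NW}, whose operator contains boundary Cauchy integrals; see also \cite{PZ}. Yao and Zhang \cite{YZ} developed that idea into homotopy formulas, with different operators and Sobolev estimates for $1<p<\infty$, on products of Lipschitz factors of several types. Sup-norm estimates involving no derivatives of $f$ are proved in \cite{Yuan,Li}. Estimates of that kind are not addressed here.

\section{The basic formula; integrable data}\label{S:basic}

Throughout this section and the next, $D_1,\dots,D_n\subset\C$ are bounded open sets of diameter at most $d$. Integrals over $D$ are taken with respect to Lebesgue measure.

\subsection{Derivatives and transforms}

The equation $\dbar f=0$ says $\dbar_if_j=\dbar_jf_i$ for all $i,j$. Distributional derivatives commute, so $f_I$ is unchanged when $i_1,\dots,i_l$ are reordered. In particular
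\begin{equation}\label{E:closed}
\dbar_kf_J=f_{J\cup\{k\}}\qquad\text{if } J\ne\emptyset \text{ and } k\notin J.
\end{equation}

Write $D_I=\prod_{i\in I}D_i$ and split $z\in D$ as $(z_I,z_{I^c})$. For $g\in L^1(D)$, define
\begin{equation}\label{E:CI}
\bm C^I(g)(z)=\frac1{\pi^{|I|}}\int_{D_I}\frac{g(\zeta_I,z_{I^c})}{\prod_{i\in I}(\zeta_i-z_i)}\,dV(\zeta_I).
\end{equation}
Since $d\bar\zeta\wedge d\zeta=2i\,dA$, this is the integral denoted $\bm C^I(g^{I^c})$ in \cite{CM}. For $\zeta\in D_i$ one has $\frac1\pi\int_{D_i}|\zeta-z|^{-1}dA(z)\le2d$. By Tonelli's theorem, the integrand in \eqref{E:CI} is therefore integrable jointly in $(z,\zeta_I)$. Hence $\bm C^I(g)$ exists almost everywhere and belongs to $L^1(D)$.

\subsection{The transposed transforms}

Regard $\C^I$ as a coordinate subspace of $\C^n$. For $\varphi\in C^\infty_0(D)$, extended by zero, set $K^\emptyset\varphi=\varphi$ and
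\[
K^I\varphi(z)=\frac1{\pi^{|I|}}\int_{\C^I}\frac{\varphi(z-w)}{\prod_{i\in I}w_i}\,dV(w).
\]
The kernel is locally integrable, so derivatives pass under the integral sign onto $\varphi$. Thus $K^I\varphi\in C^\infty(\C^n)$, and $K^I$ commutes with each $\dbar_k$. Fubini's theorem and the substitution $w=\zeta_I-z_I$ give
\begin{equation}\label{E:transpose}
\int_D\bm C^I(g)\,\varphi=\int_Dg\,K^I\varphi,\qquad g\in L^1(D).
\end{equation}
Integrating first in $w_k$ and using the one-variable formula \eqref{E:fund} gives
\begin{equation}\label{E:drop}
K^{J\cup\{k\}}(\dbar_k\varphi)=K^J\varphi\qquad\text{if }k\notin J.
\end{equation}

\subsection{Existence}

Each term of \eqref{I:T} is integrable when $f\in\cb$, so Theorem \ref{T:intro} amounts to the following.

\begin{theorem}\label{main1}
If $f\in\cb$, $\varphi\in C_0^\infty(D)$, and $1\le k\le n$, then
\[
-\int_DTf\;\dbar_k\varphi=\int_Df_k\,\varphi.
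\]
\end{theorem}

\begin{proof}
Let $J$ run over the nonempty subsets of $\{1,\dots,n\}\setminus\{k\}$, and put $\psi_J=K^J\varphi$. The sets $\{k\}$, $J$, and $J\cup\{k\}$ list each nonempty $I$ exactly once. By \eqref{E:transpose} and \eqref{E:drop},
\begin{equation}\label{E:key}
\begin{split}
-\int_DTf\;\dbar_k\varphi&=\sum_{I\neq\emptyset}\int_Df_I\,K^I(\dbar_k\varphi)\\
&=\int_Df_k\,\varphi+\sum_J\int_D\big(f_J\,\dbar_k\psi_J+f_{J\cup\{k\}}\,\psi_J\big).
\end{split}
\end{equation}

Since $K^J$ does not act on $z_k$, the function $\psi_J$ vanishes when $z_k$ is outside a compact subset of $D_k$. So if $\chi\in C^\infty_0\big(\prod_{j\ne k}D_j\big)$ is a cutoff in the remaining variables, then $\chi\psi_J\in C^\infty_0(D)$. Testing \eqref{E:closed} against $\chi\psi_J$ gives
\[
\int_D\chi\,\big(f_J\,\dbar_k\psi_J+f_{J\cup\{k\}}\,\psi_J\big)=0,
\]
because $\chi$ does not depend on $z_k$. The bracket is integrable, as $\psi_J$ and $\dbar_k\psi_J$ are bounded on $D$. Let $\chi\to1$ pointwise with $0\le\chi\le1$. By dominated convergence, every term of the last sum in \eqref{E:key} is zero.
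\end{proof}

\begin{remark}
The cutoff $\chi$ is never differentiated. This is possible because $D$ is a product, and it explains why the boundaries of the factors are irrelevant.
\end{remark}

\section{$L^p$ data}\label{S:Lp}

Let $\|g\|_{I;r,p}$ be the $L^p(D_{I^c})$ norm of the function $z_{I^c}\mapsto\|g(\cdot,z_{I^c})\|_{L^r(D_I)}$. When $I^c=\emptyset$, it means $\|g\|_{L^r(D)}$. The next result contains Theorem \ref{T:LpIntro} and the mixed norm estimate of \cite[\S2.3]{CM}.

\begin{theorem}\label{T:Lp}
Let $p,r\in[1,\infty]$ satisfy $1/r<1/p+1/2$. There are constants $C_I$ such that
\[
\|Tf\|_{L^p(D)}\le\sum_{I\ne\emptyset}C_I\,\|f_I\|_{I;r,p},\qquad f\in\cb.
\]
For $r=p$ one may take $C_I=(2d)^{|I|}$.
\end{theorem}

\begin{proof}
By H\"older's inequality it is enough to treat $r\le p$. Define $s\in[1,2)$ by $1/s=1+1/p-1/r$. On $\C^I$, let $h(w)=\prod_{i\in I}(\pi|w_i|)^{-1}$ if all $|w_i|\le d$, and $h(w)=0$ otherwise. Then $C_I:=\|h\|_{L^s}$ is finite, and equals $(2d)^{|I|}$ if $s=1$.

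Extend $f_I$ by zero. For fixed $z_{I^c}$ we have $|\bm C^I(f_I)|\le h*|f_I|$ on $D_I$, the convolution being taken in $\C^I$. Young's inequality gives
\[
\|\bm C^I(f_I)(\cdot,z_{I^c})\|_{L^p(D_I)}\le C_I\|f_I(\cdot,z_{I^c})\|_{L^r(D_I)}.
\]
Take the $L^p$ norm in $z_{I^c}$ and sum over $I$.
\end{proof}

\section{Higher dimensional factors}\label{S:high}

\subsection{Notation}

Let $D=D_1\times\dots\times D_m\subset\C^N$, with $m\geq2$ and $D_j\subset\C^{n_j}$ bounded and open. Fix $p\in[1,\infty]$ and assume (S). Split $\{1,\dots,N\}$ into consecutive blocks $B_1,\dots,B_m$, so that the $z_a$ with $a\in B_j$ are the coordinates on $D_j$. As before, $\dbar_a=\partial/\partial\bar z_a$, and \eqref{E:closed} holds for $\dbar$-closed $f$. A nonempty set $A$ is admissible when it meets each block at most once. The corresponding $f_A$ are the derivatives used in \cite[\S3]{CM}.

For $a\in B_j$, define a bounded operator on $L^p(D_j)$ by $S_ah=T_j(h\,d\bar z_a)$. Then
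\[
T_j\Big(\sum_{a\in B_j}g_a\,d\bar z_a\Big)=\sum_{a\in B_j}S_ag_a.
\]

\subsection{Operators acting on one factor}

Fix $j$, let $X=D_j$, and let $Y$ be the product of the other factors. For $g\in L^p(D)$ and $\beta\in C_0^\infty(Y)$, write
\[
\langle g,\beta\rangle=\int_Yg(\cdot,y)\beta(y)\,dV(y)\in L^p(X).
\]
A distribution on $X\times Y$ that vanishes on all products $\alpha(x)\beta(y)$ of test functions is zero \cite[Theorem 5.1.1]{HormanderPDE}. Weak equations on $D$ may therefore be checked on such products.

The next lemma is standard functional analysis. It is included because, for $p=\infty$, applying an operator slice by slice raises a question of measurability.

\begin{lemma}\label{L:extend}
A bounded operator $S$ on $L^p(X)$ induces a unique linear operator on $L^p(D)$, again written $S$, such that
\begin{equation}\label{E:extend}
\langle Sg,\beta\rangle=S\langle g,\beta\rangle\qquad\text{for all }\beta\in C_0^\infty(Y).
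\end{equation}
Its norm is at most $\|S\|$.
\end{lemma}

\begin{proof}
Formula \eqref{E:extend} determines $Sg$, which gives uniqueness and linearity. For $p<\infty$, identify $L^p(D)$ with the Bochner space $L^p(Y;L^p(X))$ and apply $S$ for each $y$. Then \eqref{E:extend} holds because bounded operators commute with Bochner integrals \cite[\S1.2]{HNVW}.

For $p=\infty$, the pairing $\langle g,\beta\rangle$ makes sense for $\beta\in L^1(Y)$. The bilinear form $(\alpha,\beta)\mapsto\int_X\alpha\,S\langle g,\beta\rangle$ on $L^1(X)\times L^1(Y)$ has norm at most $M=\|S\|\|g\|_{L^\infty}$. Consider step functions $\sum c_{\mu\nu}\mathbf 1_{E_\mu}(x)\mathbf 1_{F_\nu}(y)$, where $\{E_\mu\}$ and $\{F_\nu\}$ are finite measurable partitions of $X$ and $Y$. On these the form defines a linear functional bounded by $M$ times the $L^1(D)$ norm. They are dense in $L^1(D)$, so the functional is represented by an element of $L^\infty(D)$ of norm at most $M$. This element is the required $Sg$.
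\end{proof}

\begin{lemma}\label{L:commute}
The induced operators $S_a$, $a\in B_j$, have the following properties.
\begin{itemize}
\item[(a)] If $b\notin B_j$ and $g,\dbar_bg\in L^p(D)$, then $\dbar_bS_ag=S_a\dbar_bg$.
\item[(b)] If $g_a\in L^p(D)$ and $\dbar_ag_b=\dbar_bg_a$ for all $a,b\in B_j$, then $\dbar_b\sum_{a\in B_j}S_ag_a=g_b$ for all $b\in B_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the equation $\dbar_bg=h$ is equivalent to $\langle g,\dbar_b\beta\rangle=-\langle h,\beta\rangle$ for all $\beta$. Apply $S_a$ to both sides and use \eqref{E:extend}.

For (b), the form $G=\sum_a\langle g_a,\beta\rangle\,d\bar z_a$ is $\dbar$-closed on $X$, and $\langle\sum_aS_ag_a,\beta\rangle=T_jG$ by \eqref{E:extend}. By (S), $\dbar_bT_jG=\langle g_b,\beta\rangle$. So the asserted equation holds on product test functions.
\end{proof}

Part (a) shows that the commutativity assumed in \cite{CM} is automatic. For $1<p<\infty$ this observation is also used in \cite[\S2]{YZ}.

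\subsection{Existence and estimate}

For admissible $A=\{a_1<\dots<a_l\}$, let $S_A=S_{a_l}\cdots S_{a_1}$. Define
\begin{equation}\label{E:highT}
Tf=\sum_{A\ \mathrm{admissible}}(-1)^{|A|-1}S_Af_A,\qquad f\in\sB^p.
\end{equation}
For planar factors and $S_a=-\bm C^{\{a\}}$, this is \eqref{I:T}.

\begin{proof}[Proof of Theorem \ref{T:highIntro}]
Linearity and the estimate follow from Lemma \ref{L:extend}. Fix $j$ and $b\in B_j$. Each admissible set has exactly one of the forms $\{a\}$, $J$, $J\cup\{a\}$, where $a\in B_j$ and $J$ is admissible and disjoint from $B_j$. By Lemma \ref{L:commute}(b), the sets $\{a\}$ together contribute $f_b$ to $\dbar_bTf$.

Now fix $J$. Write $S_J=S''S'$, where $S'$ collects the operators from blocks before $B_j$ and $S''$ those from blocks after it; either may be the identity. Put $h=S'f_J$. By \eqref{E:closed} and Lemma \ref{L:commute}(a), $\dbar_ah=S'f_{J\cup\{a\}}\in L^p(D)$ for $a\in B_j$. The terms of \eqref{E:highT} indexed by $J$ and the sets $J\cup\{a\}$ therefore add up to
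\[
(-1)^{|J|-1}S''\Big(h-\sum_{a\in B_j}S_a\dbar_ah\Big).
\]
By Lemma \ref{L:commute}(b), $\dbar_b$ annihilates the bracket. By Lemma \ref{L:commute}(a), it annihilates the image of the bracket under $S''$. Hence $\dbar_bTf=f_b$.
\end{proof}

\section{Appendix: the Cauchy kernel in $\C$}

The one-variable input is the compactly supported case of the Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{HormanderSCV}.

\begin{lemma}
For $\alpha\in C^\infty_0(\C)$ and $z\in\C$,
\begin{equation}\label{E:fund}
\frac1\pi\int_\C\frac{\partial\alpha}{\partial\bar z}(z-w)\,\frac{dA(w)}{w}=\alpha(z).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=re^{i\theta}$ and $\gamma(r,\theta)=\alpha(z-w)$. Since $\partial/\partial\bar w=\frac12e^{i\theta}(\partial_r+ir^{-1}\partial_\theta)$, the left side of \eqref{E:fund} equals
\[
-\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\Big(\gamma_r+\frac ir\,\gamma_\theta\Big)\,d\theta\,dr.
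\]
The second term integrates to zero in $\theta$, and $\int_0^\infty\gamma_r\,dr=-\alpha(z)$.
\end{proof}

\end{document}
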